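\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\numberwithin{equation}{section}

\begin{document}
\title[Operators on $C_0(\alpha\times L)$ in ZFC]{On operators on $C_0(\alpha\times L)$: a short proof in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming $\clubsuit$, L. Candido found a non-metrizable scattered locally compact space $L$ such that, for countable ordinals $\alpha$ and $\beta$, each operator from $C_0(\alpha\times L)$ to $C_0(\beta\times L)$ is induced by an operator from $C_0(\alpha)$ to $C_0(\beta)$, up to a summand with separable image. We give a short, self-contained proof which needs no axiom beyond ZFC. The points of our space are finite subsets of the Cantor set, and their neighborhoods are given by a single formula.
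\end{abstract}

\maketitle

\section{Basic terminology and notation}

Banach spaces are real, and operators are linear and bounded. Ordinals carry the order topology, $\cc$ is the cardinality of the continuum, and finite sets count as countable. A family of sets is \emph{disjoint} if its members are pairwise disjoint. A sequence of sets \emph{converges} to a point $z$ if each neighborhood of $z$ includes all but finitely many of its terms.

Let $L$ be a locally compact Hausdorff space. We write $C_0(L)$ for the space of continuous functions on $L$ that vanish at infinity, with the supremum norm. Its dual consists of the finite signed Radon measures on $L$. The symbols $\delta_y$, $|\mu|$ and $\chi_U$ stand for a point mass, the variation of a measure and a characteristic function. If the compact subsets of $L$ are countable, then each $f\in C_0(L)$ vanishes off a countable set and, by inner regularity, each $\mu\in C_0(L)^*$ is concentrated on a countable set.

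For $g\in C_0(\alpha)$ and $f\in C_0(L)$ put $(g\otimes f)(\eta,y)=g(\eta)f(y)$. By the Stone--Weierstrass theorem, these functions span a dense subspace of $C_0(\alpha\times L)$. As usual, we identify $C_0(\alpha\times L)$ with $C_0(L,C_0(\alpha))$, viewing $h$ as the map $y\mapsto h(\cdot,y)$. Composition with an operator $R:C_0(\alpha)\to C_0(\beta)$ then gives an operator
\[R_L:C_0(\alpha\times L)\to C_0(\beta\times L),\qquad R_L(h)(\xi,y)=R(h(\cdot,y))(\xi).\]
In particular, $R_L(g\otimes f)=R(g)\otimes f$.

\section{Introduction}

The study of Banach spaces with few operators is guided by the following
\begin{question}
Can every operator on a Banach space be a small perturbation of a multiple of the identity?
\end{question}

For compact perturbations this is a problem of J. Lindenstrauss, solved by S.~A. Argyros and R.~G. Haydon \cite{AH}. For nonseparable spaces one may follow S. Shelah \cite{Sh} and regard an operator as small when its image is separable. Examples of this kind of the form $C_0(L)$, with $L$ scattered, were obtained in 2005 by P. Koszmider \cite{Ko} under the continuum hypothesis or Martin's Axiom, and in 2011 by Koszmider and P. Zieli\'nski \cite{KZ} under Ostaszewski's $\clubsuit$-principle. In 2021 Koszmider and N.~J. Laustsen \cite{KL} gave one in ZFC.

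On $C_0(\alpha\times L)$ the operators $R_L$ cannot be avoided, and they take the place of the multiples of the identity. L. Candido \cite[Theorem 2.1]{Ca} proved the next statement under $\clubsuit$. We prove it without that assumption.

\begin{theorem}\label{main}
There exists a non-metrizable scattered locally compact Hausdorff space $L$ with the following property. If $\alpha$ and $\beta$ are countable ordinals, then each operator $T:C_0(\alpha\times L)\to C_0(\beta\times L)$ can be written in exactly one way as $T=R_L+S$, where $R:C_0(\alpha)\to C_0(\beta)$ is an operator and $S$ is an operator with separable image.
\end{theorem}

The proof in \cite{Ca} takes its space from \cite{CK}, where a transfinite chain of topologies is built along a $\clubsuit$-sequence. The diagonal and off-diagonal parts of an operator are then treated separately, by means of a further recursion of length $\omega_1$, the $\Delta$-system lemma and cluster points in finite powers of $L\cup\{\infty\}$. The later paper \cite{Ca2} uses similar methods.

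Another route is to reduce the theorem to the scalar case $\alpha=\beta=1$. A reduction of this kind, for injective tensor products with a separable factor, is due to A. Acuaviva \cite{Ac}. (We quote that paper from memory, and we prove what we need.) Combined with \cite{KL}, the reduction already removes $\clubsuit$, so we claim novelty only for the proof. On that route the difficulty lies in the scalar example, which in \cite{KL} rests on an analysis of $\mathbb N\times\mathbb N$ matrices and a dichotomy for Borel subsets of the square.

We also pass through the scalar case, and two devices make it short. First, we take for $L$ a disjoint family of finite subsets of the Cantor set. A finite subset of $L$ is then coded by its union, which is an object of the same type as a point of $L$. The topology is defined by ordinary induction on the size of a point, and the pigeonhole principle replaces the $\Delta$-system lemma. Second, we prove just one identity for the measures $T^*(\delta_y)$, namely Lemma \ref{identity}. It controls the diagonal and off-diagonal parts together.

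Several ingredients are borrowed. Assigning a new limit point to each countable set that has $\cc$ of them is the technique of E.~K. van Douwen \cite{vD}, which develops that of Ostaszewski. Lemma \ref{perfect} is an elementary relative of the theorem of van Engelen, Kunen and Miller \cite{EKM} used in \cite{KL}. Gluing points together in order to destroy continuous functions goes back to Mr\'owka; see \cite[Section 2.2]{KL}. Definition \ref{gath} and its use against atomic measures are modelled on \cite{KZ,CK,Ca}. Spaces with related accumulation properties, one of them in ZFC, were constructed earlier by Dow, Junnila and Pelant \cite[Examples 2.16 and 2.17]{DJP}; see the discussion in \cite{CK}.

Section \ref{space} contains the construction of $L$. In Section \ref{oper} we describe the operators on $C_0(L)$ and deduce Theorem \ref{main}.

\section{The space $L$}
\label{space}

Let $\mathcal F$ be the family of nonempty finite subsets of the Cantor set $2^\omega$. A \emph{cylinder of length $n$} is a subset of $2^\omega$ obtained by prescribing the first $n$ coordinates. For $a\in\mathcal F$, let $[a]_n$ be the union of the cylinders of length $n$ that meet $a$. The sets $[a]_n$ decrease with $n$, and for fixed $n$ there are only finitely many of them. If $b\subseteq[a]_n$, then $[b]_n\subseteq[a]_n$. If $a\cap b=\emptyset$, then $[a]_n\cap[b]_n=\emptyset$ for all large $n$.

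We call $z\in\mathcal F$ a \emph{limit} of a family $\mathcal D\subseteq\mathcal F$ if for every $n$ there is $a\in\mathcal D$ with $|a|=|z|$ and $[a]_n=[z]_n$. It suffices to check this for infinitely many $n$.

\begin{lemma}\label{perfect}
Every uncountable disjoint family $\mathcal A\subseteq\mathcal F$ has a countable subfamily with $\cc$ pairwise disjoint limits.
\end{lemma}
\begin{proof}
We may assume that all members of $\mathcal A$ have the same size $k$. For each $n$, the relation $[a]_n=[b]_n$ splits $\mathcal A$ into finitely many classes. Discard the members of all the countable classes, for all $n$ at once. Only countably many sets are lost, so each remaining class is still uncountable.

We choose $a_s\in\mathcal A$, for finite binary sequences $s$, and integers $n_0<n_1<\cdots$. Take any $a_\emptyset$, and take $n_0$ such that $[a_\emptyset]_{n_0}$ consists of $k$ cylinders of length $n_0$. Suppose that $n_j$ and the sets $a_s$ with $s$ of length $j$ are given. For each such $s$ pick distinct, hence disjoint, $a_{s0},a_{s1}\in\mathcal A$ with
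\[[a_{s0}]_{n_j}=[a_{s1}]_{n_j}=[a_s]_{n_j}.\]
Then pick $n_{j+1}>n_j$ such that $[a_{s0}]_{n_{j+1}}\cap[a_{s1}]_{n_{j+1}}=\emptyset$ for all these $s$.

Let $\sigma$ be an infinite binary sequence. The set $[a_{\sigma|j}]_{n_j}$ consists of $k$ cylinders of length $n_j$, and passing from $j$ to $j+1$ replaces each of them by one subcylinder. Hence $z_\sigma=\bigcap_j[a_{\sigma|j}]_{n_j}$ has exactly $k$ points, and $[z_\sigma]_{n_j}=[a_{\sigma|j}]_{n_j}$ for all $j$. The sets $z_\sigma$ are pairwise disjoint limits of the countable family of all $a_s$.
\end{proof}

The following property will be responsible for the scarcity of operators.

\begin{definition}\label{gath}
A locally compact Hausdorff space $L$ is \emph{gathering} if the following holds. Let $\mathcal E$ be an uncountable disjoint family of finite subsets of $L$, each with at least two points, and let a finite set $F_E\subseteq L\setminus E$ be given for each $E\in\mathcal E$. Then there are a compact open set $U$ and a sequence $(E_n)$ in $\mathcal E$ converging to a point of $U$, such that $U\cap F_{E_n}=\emptyset$ for all $n$.
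\end{definition}

\begin{theorem}\label{existence}
There is an uncountable, non-metrizable, scattered, gathering space $L$ in which each point $z$ has a decreasing neighborhood base $(U_m(z))_{m<\omega}$ of countable compact open sets.
\end{theorem}
\begin{proof}
\emph{The points.} There are only $\cc$ countable subfamilies of $\mathcal F$. List those having $\cc$ pairwise disjoint limits as $(\mathcal D_\gamma)_{\gamma<\cc}$, with repetitions allowed. Choose recursively a limit $z_\gamma$ of $\mathcal D_\gamma$ disjoint from $\bigcup_{\rho<\gamma}z_\rho$. This is possible because that union has fewer than $\cc$ points. Then
\[L=\{z_\gamma:\gamma<\cc\}\]
is an uncountable disjoint subfamily of $\mathcal F$. For $z=z_\gamma$ and $n<\omega$, fix $a_n(z)\in\mathcal D_\gamma$ with $|a_n(z)|=|z|$ and $[a_n(z)]_n=[z]_n$.

\smallskip
\emph{The topology.} For $z\in L$ and $m<\omega$ put
\begin{equation}\label{nbhd}
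U_m(z)=\{z\}\cup\bigcup\{U_n(x): n\geq m,\ x\in L,\ x\subsetneq a_n(z)\}.
\end{equation}
Each $x$ on the right has $|x|<|z|$, so this is a definition by induction on $|z|$, beginning with $U_m(z)=\{z\}$ for $|z|=1$. The sets $U_m(z)$ decrease with $m$. We therefore get a topology by declaring $W\subseteq L$ open if for each $z\in W$ it includes some $U_m(z)$. We claim that:
\begin{itemize}
\item[(a)] $U_m(z)$ is countable and open, and its members other than $z$ have fewer than $|z|$ points;
\item[(b)] every member of $U_m(z)$ is a subset of $[z]_m$;
\item[(c)] $U_m(z)$ is compact.
\end{itemize}
All three follow by induction on $|z|$. For (a) this is immediate from \eqref{nbhd}. For (b), if $n\geq m$ and $x\subsetneq a_n(z)$, then $x\subseteq[z]_n$, and so $[x]_n\subseteq[z]_n\subseteq[z]_m$. For (c), an open set containing $z$ includes some $U_p(z)$. What remains of $U_m(z)$ is covered by the compact sets $U_n(x)$ in \eqref{nbhd} with $n<p$, and there are finitely many of these.

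Distinct $z,w\in L$ are disjoint sets, so by (b) we have $U_m(z)\cap U_m(w)=\emptyset$ for large $m$. Thus $L$ is Hausdorff and locally compact. By (a), a member of least size of any nonempty subset of $L$ is isolated in that subset. Thus $L$ is scattered.

\smallskip
\emph{The gathering property.} Let $\mathcal E$ and $(F_E)$ be as in Definition \ref{gath}. Disjoint subsets of $L$ have disjoint unions in $2^\omega$. So for each $E\in\mathcal E$ there is $m$ such that $V=[\bigcup E]_m$ misses $\bigcup F_E$. There are only countably many possible pairs $(m,V)$. Passing to an uncountable subfamily, we may assume that the same pair works for all $E\in\mathcal E$.

By Lemma \ref{perfect}, the uncountable disjoint family $\{\bigcup E:E\in\mathcal E\}$ includes some $\mathcal D_\gamma$. Put $z=z_\gamma$ and write $a_n(z)=\bigcup E_n$ with $E_n\in\mathcal E$. As $|E_n|\geq2$, each $x\in E_n$ is a proper subset of $a_n(z)$. Hence $E_n\subseteq U_n(z)$ by \eqref{nbhd}, and $(E_n)$ converges to $z$. By (b), the members of $U=U_m(z)$ are nonempty subsets of $[z]_m=[a_m(z)]_m=V$. So none of them belongs to any $F_{E_n}$.

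Finally, for any metric on $L$ there are $\epsilon>0$ and an uncountable disjoint family of two-point sets of diameter greater than $\epsilon$. No sequence of these sets converges to a point in that metric. Since $L$ is gathering, it is not metrizable.
\end{proof}

\section{Few operators in $C_0(\alpha\times L)$}
\label{oper}

From here on $L$ is the space of Theorem \ref{existence}. Note that its compact subsets are countable. In the next two statements $T:C_0(L)\to C_0(L)$ is an operator and $\mu_y=T^*(\delta_y)$. Thus $\mu_y(U)=T(\chi_U)(y)$ for every compact open set $U$.

\begin{lemma}\label{identity}
There is a countable set $A\subseteq L$ such that
\[\mu_x(E)=\mu_y(E)\quad\text{whenever $E\subseteq L\setminus A$ is finite and $x,y\in E$.}\]
\end{lemma}
\begin{proof}
Call a finite set $E\subseteq L$ \emph{bad} if it has points $x_E,y_E$ for which the measure $\nu_E=\mu_{x_E}-\mu_{y_E}$ satisfies $\nu_E(E)\neq0$. A bad set has at least two points. Let $\mathcal E$ be a maximal disjoint family of bad sets. If $\mathcal E$ is countable, then $A=\bigcup\mathcal E$ is as required.

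Otherwise, passing to an uncountable subfamily, we find $\epsilon>0$ with $|\nu_E(E)|>2\epsilon$ for all $E\in\mathcal E$. Choose finite sets $F_E\subseteq L\setminus E$ such that
\[|\nu_E|\bigl(L\setminus(E\cup F_E)\bigr)<\epsilon,\]
and let $U$ and $(E_n)$ be given by Definition \ref{gath}. For large $n$ the set $U$ includes $E_n$ and misses $F_{E_n}$, so
\[|T(\chi_U)(x_{E_n})-T(\chi_U)(y_{E_n})|=|\nu_{E_n}(U)|>2\epsilon-\epsilon=\epsilon.\]
But $(x_{E_n})$ and $(y_{E_n})$ converge to the same point, and $T(\chi_U)$ is continuous. This is a contradiction.
\end{proof}

\begin{proposition}\label{scalar}
There are $r\in\R$ and a countable set $C\subseteq L$ such that $T(f)(y)=rf(y)$ for all $f\in C_0(L)$ and $y\in L\setminus C$.
\end{proposition}
\begin{proof}
For each $x\in L$ the set $N_x=\{y\in L:\mu_y(\{x\})\neq0\}$ is countable (compare \cite[Proposition 3.5]{Ca}). Indeed, $\mu_y(\{x\})=\lim_m T(\chi_{U_m(x)})(y)$, and each function $T(\chi_{U_m(x)})$ vanishes off a countable set.

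Let $A$ be as in Lemma \ref{identity}, and let $x,y\in L\setminus A$ be distinct. Pick $w\in L$ outside $A\cup N_x\cup\{x,y\}$. By the lemma, $\mu_y$ and $\mu_w$ take the same value on $\{x,y,w\}$, and also on $\{y,w\}$. Subtracting, we get
\[\mu_y(\{x\})=\mu_w(\{x\})=0.\]
By symmetry $\mu_x(\{y\})=0$, so for $E=\{x,y\}$ the lemma reads $\mu_x(\{x\})=\mu_y(\{y\})$. Thus $\mu_y(\{y\})$ has a constant value $r$ for $y\in L\setminus A$. Put $C=A\cup\bigcup_{x\in A}N_x$. If $y\notin C$, then $\mu_y$ has no atom in $A$ either, and therefore $\mu_y=r\delta_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T:C_0(\alpha\times L)\to C_0(\beta\times L)$ be an operator, and let $G$ be a countable dense subset of $C_0(\alpha)$. Apply Proposition \ref{scalar} to the countably many operators $f\mapsto T(g\otimes f)(\xi,\cdot)$ on $C_0(L)$, where $g\in G$ and $\xi<\beta$. We obtain numbers $r(g,\xi)$ and a single countable set $C\subseteq L$ such that
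\begin{equation}\label{slices}
T(g\otimes f)(\xi,y)=r(g,\xi)f(y)\qquad(f\in C_0(L),\ y\in L\setminus C).
\end{equation}
Replacing $C$ by $\bigcup_{x\in C}U_0(x)$, we may assume that $C$ is open. Fix $y_0\in L\setminus C$ and $f_0\in C_0(L)$ with $f_0(y_0)=1$, and define an operator $R:C_0(\alpha)\to C_0(\beta)$ by
\[R(g)=T(g\otimes f_0)(\cdot,y_0).\]
Then $R(g)(\xi)=r(g,\xi)$ for $g\in G$. Put $S=T-R_L$. By \eqref{slices}, $S(g\otimes f)$ vanishes off $\beta\times C$ whenever $g\in G$ and $f\in C_0(L)$. These functions $g\otimes f$ span a dense subspace, so every function in the image of $S$ vanishes off the open set $\beta\times C$. The image thus lies in a copy of $C_0(\beta\times C)$, which is separable because $\beta\times C$ is second countable.

For uniqueness, let $T=R'_L+S'$ be another such decomposition. Then $(R-R')_L=S'-S$ has separable image. Each member of a countable dense subset of this image vanishes off a countable set. As $L$ is uncountable, there is $y\in L$ such that the whole image vanishes on $\beta\times\{y\}$. Taking $f\in C_0(L)$ with $f(y)=1$, we get
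\[(R-R')(g)=(R-R')_L(g\otimes f)(\cdot,y)=0\]
for all $g\in C_0(\alpha)$. Hence $R=R'$ and $S=S'$.
\end{proof}

\begin{remark}
Our space $L$ has cardinality $\cc$. The space used in \cite{Ca} admits a finite-to-one continuous map onto $\omega_1$. That property is not part of the statement of \cite[Theorem 2.1]{Ca}, and we do not claim it for $L$. It is used in the classification of complemented subspaces in \cite[Section 5]{Ca}, which we do not treat here.
\end{remark}

\end{document}
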